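\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 8in}]{geometry}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\H{\mathbb{H}}
\def\O{\mathbb{O}}
\def\A{\mathbb{A}}
\def\S{\mathbb{S}}
\def\V{\mathcal{V}}
\def\I{\mathcal{I}}
\def\B{\mathcal{B}}
\def\W{\mathcal{W}}
\def\Z{\mathcal{Z}}
\def\J{\mathcal{J}}
\def\eps{\varepsilon}
\def\st{\, | \,}
\newcommand{\fri}{\mathrm{i}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\re}{\operatorname{Re}}

{\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{innercustomthm}{Theorem}
}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
{\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
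}

\title{The Nullstellensatz over the octonions and Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Nullstellensatz for polynomials in several central variables over the octonions and over the real Clifford algebras, using the multisphere method of Alon, Chapman and Paran \cite{ACP}. Unlike its quaternionic predecessor, it involves sums of squares. We show that only complex and quaternionic coefficients admit a Nullstellensatz of Hilbert type, and that solving octonionic systems is complete for the existential theory of the reals. We also prove an octonionic B\'ezout theorem, and find all the possible dimensions of the zero set of an octonionic polynomial.
\end{abstract}

\section{Introduction}

Let $E$ be a Euclidean space with orthonormal basis $e_1,\dotsc,e_m$ and unit sphere $\S$. By a \emph{Clifford module} we mean a nonzero Euclidean space $W$ with skew-symmetric operators $L_t$, depending linearly on $t\in E$, such that $L_t^2=-|t|^2$. The main examples, in which $L_t$ is left multiplication by $t$, are:
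\begin{enumerate}
\item The quaternions $\H$ and the octonions $\O$, with $E$ the space of pure elements ($m=3,7$).
\item The Clifford algebra $\R_m$, generated by anticommuting square roots $e_1,\dotsc,e_m$ of $-1$.
\end{enumerate}
Put $\A=\R\oplus E$ and $L_{\alpha+t}=\alpha+L_t$. Let $R=W[x_1,\dotsc,x_n]$. The value of $f=\sum x_1^{i_1}\dotsm x_n^{i_n}w_{i_1,\dotsc,i_n}\in R$ at $a\in\A^n$ is
$$f(a)=\sum L_{a_1}^{i_1}\dotsm L_{a_n}^{i_n}w_{i_1,\dotsc,i_n}.$$
For $\H$ and $\O$ these are the slice regular polynomials of Ghiloni and Perotti \cite{GP}. For $\R_m$ they are the slice monogenic polynomials (see \cite{CSS} for one variable).\footnote{In \cite{AP21,AP24,ACP} the coefficients stand on the left. One passes between the two conventions by conjugating and reversing the order of the variables.} The set of \emph{commuting points} is $\A^n_c=\bigcup_{s\in\S}(\R+\R s)^n$. We write $\V(G)$ for the set of common zeros in $\A^n$ of a subset $G\subseteq R$, and $\V_c(G)=\V(G)\cap\A_c^n$. We write $\I(X)$ for the set of polynomials vanishing on $X\subseteq\A^n$.

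The quaternionic theory is well developed. Alon and Paran \cite{AP21} proved that polynomials over $\H$ have a common commuting zero if and only if they generate a proper right ideal, and they described $\I(\V_c(I))$ for every right ideal $I$. Other descriptions are due to Aryapoor \cite{Ar} and Cimpri\v c \cite{Cim25}. The equality $\I(\V(I))=\I(\V_c(I))$ was proved in \cite{AP24} and \cite{GSV}, and was explained in \cite{ACP} by means of multispheres. Later work concerns other associative rings of coefficients, with the variables ranging over division rings or with zeros understood through modules; see \cite{CS,CV,Par}.

What is the Nullstellensatz in the other two settings of slice analysis, the octonionic and the monogenic? To our knowledge this question has remained open. Slice regular functions of several octonionic variables were studied in \cite{RY,GP}, and \cite{GP} bounds the dimension of the zero set of one polynomial, but we know of no Nullstellensatz for systems. We answer the question for every Clifford module.

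Ideals are of no use over $\O$. Right multiplications generate $\operatorname{End}_\R(\O)$, so every right ideal is extended from $\R[x_1,\dotsc,x_n]$. For instance $x_1-e_1$ generates the whole ring, although it has a zero. We therefore work with $\R[x_1,\dotsc,x_n]$-submodules of $R$, which we simply call \emph{modules}. Over $\H$ and $\R_m$ this loses nothing, since a module has the same zeros as the right ideal it generates.

To state the answer, let $W_\C=W\otimes\C$, with its Hermitian product, and put $Y_t=-\fri L_t$. Let $\B$ be the ring of real polynomial functions on $\C^n=\R^{2n}$, and let $\W=W_\C\otimes_\R\B$ be the $\B$-module of real polynomial maps $\C^n\to W_\C$. Substituting complex numbers for the variables embeds $R$ in $\W$. For $u,v\in\W$ put
$$[u,v](t)=\re\langle(1+Y_t)u,v\rangle .$$
This is an affine function of $t\in E$ with coefficients in $\B$, and it is symmetric and $\B$-bilinear in $u,v$.\footnote{For $W=\O$ its coefficients are, up to sign, the coordinates of $\frac12(uv^*+vu^*)$, where $*$ combines octonionic and complex conjugation.} For a $\B$-submodule $N\subseteq\W$, let $[N,\W]$ be the $\B$-module spanned by all $[u,v]$ with $u\in N$, $v\in \W$. We call $N$ \emph{real} if
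$$\sum_j[u_j,u_j]\in[N,\W]\quad\Longrightarrow\quad u_j\in N\text{ for all }j.$$
The \emph{real radical} $\sqrt[\mathrm{re}]{M}$ of a module $M$ is the intersection of $R$ with the smallest real submodule of $\W$ containing $M$. This definition is modelled on the real left ideals and real submodules of \cite{CHMN,Cim13}.

\begin{thm}\label{thm:null}
For every module $M\subseteq R$ we have $\I(\V(M))=\I(\V_c(M))=\sqrt[\mathrm{re}]{M}$.
\end{thm}

Corollary \ref{cor:explicit} restates this in terms of two explicit identities.

Sums of squares do not appear in the theorems of Hilbert and of Alon and Paran. There the absence of zeros is certified by an identity $\sum g_jh_j=1$, which is linear in the unknowns $h_j$. For a fixed bound on their degrees, the existence of such an identity is a constructible condition on the $g_j$, that is, a Boolean combination of polynomial equations in their real coefficients. Accordingly, we say that $W$ has a \emph{Nullstellensatz of Hilbert type} if for all $n,k,d$, the $k$-tuples of polynomials of degree at most $d$ with no common commuting zero form a countable union of constructible sets. Any criterion by identities that are linear in the unknowns, and polynomial in the given coefficients, would imply this property.

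\begin{thm}\label{thm:dichotomy}
A Clifford module has a Nullstellensatz of Hilbert type if and only if $m=1$, or $m=3$ and $L_{e_1}L_{e_2}L_{e_3}=\pm1$. In particular, there is none for $\O$, or for $\R_m$ with $m\geq2$.
\end{thm}

The difference also shows in complexity. Let $\exists\R$ be the class of problems reducible in polynomial time to the real solvability of polynomial equations with integer coefficients.

\begin{thm}\label{thm:complexity}
Let $W=\O$, or $W=\R_m$ with $m\geq 2$. Deciding whether given polynomials with integer coefficients have a common commuting zero is $\exists\R$-complete.
\end{thm}

We add two results on the octonions. The first extends the fundamental theorem of algebra over $\O$ \cite{Jou} to systems. The second sharpens the bounds $2\leq\operatorname{codim}\V(f)\leq8$ of \cite{GP}.

\begin{thm}\label{thm:bezout}
Let $W=\O$ and $d_1,\dotsc,d_k\geq1$.
\begin{enumerate}
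\item Homogeneous polynomials of degrees $d_1,\dotsc,d_k$ in at least $4k-2$ variables have a common nonzero commuting zero. In fewer variables, almost all such tuples have none.
\item For almost all polynomials of degrees $d_1,\dotsc,d_k$ in $4k-3$ variables, the number of common commuting zeros is finite, and is at least $b=\sum_jd_j\prod_{l\neq j}d_l^4$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:dimension}
The real codimensions of the zero sets in $\O^n$ of nonconstant polynomials are exactly $8$ and the integers $c$ with $2\leq c\leq\min(2n,7)$.
\end{thm}

Our starting point is the idea of \cite{ACP}: a polynomial is multi-affine on a product of spheres, so it is controlled there by a finite grid of commuting points, and every zero of an ideal lies in such a product of zeros. In \cite{ACP} the product is swept out by conjugating coordinates, which uses associativity. We use the eigenprojections of the operators $L_s$ instead.

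Section \ref{sec:prelim} introduces these projections, and section \ref{sec:spheres} carries multispheres over to Clifford modules. Theorem \ref{thm:null} is proved in section \ref{sec:null}, and Theorems \ref{thm:bezout} and \ref{thm:dimension} in section \ref{sec:oct}. Section \ref{sec:counter} presents a linear system from which Theorems \ref{thm:dichotomy} and \ref{thm:complexity} follow.

\section{Preliminaries}\label{sec:prelim}

The operators $Y_t$ are self-adjoint, and $Y_sY_t+Y_tY_s=2\langle s,t\rangle$. For $s\in\S$ put
$$P_s=\tfrac12(1+Y_s).$$
This is the orthogonal projection of $W_\C$ onto the $\fri$-eigenspace of $L_s$. We have $P_s+P_{-s}=1$, and complex conjugation interchanges $P_s$ and $P_{-s}$. Hence $w=2\re P_sw$ for $w\in W$, and $P_s$ maps $W$ bijectively onto $\im P_s$.

For $z=\alpha+\fri\beta\in\C^n$ and $s\in\S$, let $z_s=\alpha+\beta s\in\A^n_c$. Every commuting point has this form.

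\begin{lemma}\label{lem:proj}
Let $s,t\in\S$.
\begin{enumerate}
\item If $s\neq-t$, then $P_s$ is injective on $\im P_t$.
\item For $f\in R$ and $z\in\C^n$ we have $f(z_s)=P_sf(z)+P_{-s}f(\bar z)$. Moreover, $f(z_s)=0$ if and only if $P_sf(z)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Y_tP_t=P_tY_t=P_t$, we have $P_tY_sP_t=\frac12P_t(Y_tY_s+Y_sY_t)P_t=\langle s,t\rangle P_t$. Thus $P_tP_sP_t=\frac12(1+\langle s,t\rangle)P_t$, which gives part 1.

At the point $z_s$, a monomial $\mu$ acts on $W_\C$ as $\mu(z)P_s+\mu(\bar z)P_{-s}$. This gives the formula in part 2. Its two terms are complex conjugates and lie in complementary subspaces, so the sum vanishes exactly when the first term does.
\end{proof}

By part 2, a set of polynomials has the same commuting zeros as the module it generates.

We shall use the real Nullstellensatz of Dubois and Risler \cite[Section 4.1]{BCR} in two forms. First, if an ideal $J\subseteq\B$ has the property that $\sum q_j^2\in J$ implies $q_j\in J$, then $J$ contains every element of $\B$ that vanishes on the zero set of $J$. Second, $p\in\B$ vanishes on the zero set of $q\in\B$ if and only if $p^{2\ell}+\sigma\in q\B$ for some $\ell\geq1$ and some sum of squares $\sigma$ in $\B$.

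\section{Multispheres}\label{sec:spheres}

Split the variables into $r$ consecutive blocks, and let $\alpha_j,\beta_j$ be real vectors whose length is that of the $j$-th block. For $\eps\in\{\pm1\}^r$ put
$$z^\eps=(\alpha_1+\fri\eps_1\beta_1,\dotsc,\alpha_r+\fri\eps_r\beta_r)\in\C^n.$$
The following is a form of the representation formula of \cite{GP}. It exhibits a polynomial as a multi-affine function on a product of spheres, as in \cite{ACP}.

\begin{lemma}\label{lem:affine}
For $f\in R$ and $t_1,\dotsc,t_r\in\S$,
\begin{equation}\label{eq:affine}
f(\alpha_1+\beta_1t_1,\dotsc,\alpha_r+\beta_rt_r)=\sum_{\eps\in\{\pm1\}^r}P_{\eps_1t_1}\dotsm P_{\eps_rt_r}f(z^\eps).
\end{equation}
\end{lemma}

\begin{proof}
Write a monomial as $\mu_1\dotsm\mu_r$, where $\mu_j$ involves the $j$-th block only. Then $\mu_j$ acts as $\mu_j(\alpha_j+\fri\beta_j)P_{t_j}+\mu_j(\alpha_j-\fri\beta_j)P_{-t_j}$. Multiply these operators in order.
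\end{proof}

\begin{defi}
Let $a\in\A^n\setminus\R^n$. By grouping consecutive coordinates, write
$$a=(\alpha_1+\beta_1s_1,\dotsc,\alpha_r+\beta_rs_r),\qquad\beta_j\neq0,\quad s_j\in\S,\quad s_{j+1}\neq\pm s_j.$$
The \emph{multisphere} of $a$ is
$$B(a)=(\alpha_1+\beta_1\S)\times\dotsm\times(\alpha_{r-1}+\beta_{r-1}\S)\times\{\alpha_r+\beta_rs_r\}.$$
The \emph{grid} $\Gamma(a)\subseteq B(a)\cap\A_c^n$ consists of the points $(\alpha_1\pm\beta_1s_r,\dotsc,\alpha_{r-1}\pm\beta_{r-1}s_r,\alpha_r+\beta_rs_r)$.
\end{defi}

\begin{prop}\label{prop:hull}
Let $a\in\A^n\setminus\R^n$.
\begin{enumerate}
\item A polynomial that vanishes on $\Gamma(a)$ vanishes on $B(a)$.
\item If $M$ is a module and $a\in\V(M)$, then $B(a)\subseteq\V(M)$.
\end{enumerate}
\end{prop}

\begin{proof}
The points of $\Gamma(a)$ are the points $(z^\eps)_{\eps_rs_r}$. By Lemma \ref{lem:proj}, $f$ vanishes on $\Gamma(a)$ if and only if
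\begin{equation}\label{eq:grid}
P_{\eps_rs_r}f(z^\eps)=0\quad\text{for all }\eps.
\end{equation}
In that case every term of (\ref{eq:affine}) vanishes when $t_r=s_r$. This proves part 1.

Now let $f\in M$. For $p\in\R[x_1,\dotsc,x_n]$ we have $(pf)(a)=0$, that is,
$$\sum_\eps p(z^\eps)P_{\eps_1s_1}\dotsm P_{\eps_rs_r}f(z^\eps)=0.$$
By linearity this holds for complex polynomials $p$ too. The points $z^\eps$ are distinct, so by interpolation $P_{\eps_1s_1}\dotsm P_{\eps_rs_r}f(z^\eps)=0$ for each $\eps$. Since $s_j\neq\pm s_{j+1}$, part 1 of Lemma \ref{lem:proj} lets us cancel the first $r-1$ projections, one at a time. We obtain (\ref{eq:grid}), so $f$ vanishes on $B(a)$.
\end{proof}

\begin{cor}\label{cor:commuting}
For every module $M$ we have $\I(\V(M))=\I(\V_c(M))$. In particular, $\V(M)$ is empty if and only if $\V_c(M)$ is empty.
\end{cor}

\begin{proof}
Let $f$ vanish on $\V_c(M)$, and let $a\in\V(M)\setminus\A_c^n$. Then $\Gamma(a)\subseteq\V_c(M)$ by part 2 of the proposition, and $f(a)=0$ by part 1.
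\end{proof}

\section{The Nullstellensatz}\label{sec:null}

For $G\subseteq\W$ and $X\subseteq\C^n\times\S$, put
\begin{align*}
\Z(G)&=\{(z,s)\in\C^n\times\S\st P_sg(z)=0\text{ for all }g\in G\},\\
\J(X)&=\{u\in\W\st P_su(z)=0\text{ for all }(z,s)\in X\}.
\end{align*}
By Lemma \ref{lem:proj}, $\I(\V_c(M))=R\cap\J(\Z(M))$ for every module $M$.

We first eliminate the sphere. Given $g_1,\dotsc,g_k\in\W$, define $\tau\in\B$ and $\omega\in E\otimes\B$ by
$$h(t):=\sum_j[g_j,g_j](t)=\tau+\langle\omega,t\rangle,$$
so that $\tau=\sum|g_j|^2$ and $\langle\omega,t\rangle=\sum\langle Y_tg_j,g_j\rangle$. Put
\begin{equation}\label{eq:delta}
\delta=\tau^2-|\omega|^2,\qquad T=\tau-Y_\omega,\qquad T'=\tau+Y_\omega.
\end{equation}

\begin{lemma}\label{lem:eliminate}
Let $X=\Z(g_1,\dotsc,g_k)$. The projection of $X$ to $\C^n$ is the set $\{\delta=0\}$, and it contains $\{\tau=0\}$. An element $u\in\W$ lies in $\J(X)$ if and only if $u$ vanishes on $\{\tau=0\}$ and $Tu$ vanishes on $\{\delta=0\}$.
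\end{lemma}

\begin{proof}
For $s\in\S$ we have $h(s)=2\sum|P_sg_j|^2$. Thus $|\omega|\leq\tau$, and $(z,s)\in X$ if and only if $\tau+\langle\omega,s\rangle$ vanishes at $z$. There are three cases.

If $\delta(z)>0$, no $s$ has this property. If $\tau(z)=0$, then $\delta$ and $T$ vanish at $z$ and every $s$ has it; the equalities $P_su(z)=0$ for all $s$ amount to $u(z)=0$. If $\delta(z)=0$ and $\tau(z)>0$, only $s=-\omega(z)/\tau(z)$ has it, and then $T(z)=2\tau(z)P_s$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $N\subseteq\W$ be real, $p\in\B$ and $v\in\W$. If $pv\in N$ and $v$ vanishes on $\{p=0\}$, then $v\in N$.
\end{lemma}

\begin{proof}
Consider the ideal $J=\{q\in\B\st qv\in N\}$. If $\sum q_j^2\in J$, then
$$\sum_j[q_jv,q_jv]=\Big[\Big(\sum_jq_j^2\Big)v,v\Big]\in[N,\W],$$
so all $q_j$ lie in $J$. Write $v=\sum v_lw_l$, where $v_l\in\B$ and the $w_l$ form a real basis of $W_\C$. Since $p\in J$, each $v_l$ vanishes on the zero set of $J$, and so $v_l\in J$ by the real Nullstellensatz. Therefore $[v,v]=\sum[v_lv,w_l]\in[N,\W]$, and $v\in N$.
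\end{proof}

\begin{prop}\label{prop:real}
A submodule $N\subseteq\W$ is real if and only if $N=\J(X)$ for some $X\subseteq \C^n\times\S$. In that case $N=\J(\Z(N))$.
\end{prop}

\begin{proof}
For $s\in\S$ we have $[u,v](s)=2\re\langle P_su,v\rangle$. So every element of $[\J(X),\W]$ vanishes on $X$, while $\sum[u_j,u_j](s)=2\sum|P_su_j|^2$. Hence $\J(X)$ is real.

Conversely, let $N$ be real and let $u\in\J(\Z(N))$. We must show that $u\in N$. Choose generators $g_1,\dotsc,g_k$ of $N$ over the Noetherian ring $\B$, and use the notation (\ref{eq:delta}).

\emph{Step 1: $\delta\in[N,\W]$ and $\delta\W\subseteq N$.} For $\kappa\in\B$ and $\eta\in E\otimes\B$, the module $[N,\W]$ contains
$$\sum_j[g_j,(\kappa+Y_\eta)g_j](t)=\kappa\tau+\kappa\langle\omega,t\rangle+\langle\omega,\eta\rangle+\tau\langle\eta,t\rangle .$$
The choice $(\kappa,\eta)=(\tau,-\omega)$ gives $\delta$. The choice $(0,\delta e_l)$ gives $\delta\langle\omega,e_l\rangle+\delta\tau\langle e_l,t\rangle$. It follows that $[N,\W]$ contains $\delta\tau$ times any affine function with coefficients in $\B$. In particular, for $v\in\W$ it contains $[\delta\tau v,\delta\tau v]$, so $\delta\tau v\in N$. Since $\delta$ and $\delta\tau$ have the same zeros, Lemma \ref{lem:divide} applied to $p=\delta\tau$ and $\delta v$ gives $\delta v\in N$.

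\emph{Step 2: $Tu\in N$.} We have $\delta Tu\in N$ by Step 1, and $Tu$ vanishes on $\{\delta=0\}$ by Lemma \ref{lem:eliminate}. Apply Lemma \ref{lem:divide}.

\emph{Step 3: $T'u\in N$.} The anticommutation relations give
$$T'^2=2\tau T'-\delta,\qquad T'Y_tT'=2\langle\omega,t\rangle T'+\delta Y_t.$$
Hence $T'(1+Y_t)T'=2h(t)T'+\delta(1+Y_t)-2\delta$. Since $T'$ is self-adjoint,
$$[T'u,T'u]=2\langle T'u,u\rangle h+[\delta u,u]-2|u|^2\delta .$$
The first term lies in $[N,\W]$ because $h$ does, and the other two by Step 1. So $T'u\in N$.

\emph{Step 4.} We now have $2\tau u=Tu+T'u\in N$. By Lemma \ref{lem:eliminate}, $u$ vanishes on $\{\tau=0\}$, and Lemma \ref{lem:divide} gives $u\in N$.
\end{proof}

\begin{customthm}{\ref{thm:null}}
For every module $M\subseteq R$ we have $\I(\V(M))=\I(\V_c(M))=\sqrt[\mathrm{re}]{M}$.
\end{customthm}

\begin{proof}
The first equality is Corollary \ref{cor:commuting}. Let $N$ be the smallest real submodule of $\W$ containing $M$. Since $\J(\Z(M))$ is real and contains $M$, it contains $N$. On the other hand $\Z(N)\subseteq\Z(M)$, so $\J(\Z(M))\subseteq\J(\Z(N))=N$. Intersecting with $R$ gives the second equality.
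\end{proof}

Corollary \ref{cor:commuting}, Lemma \ref{lem:eliminate} and the second form of the real Nullstellensatz also give explicit certificates:

\begin{cor}\label{cor:explicit}
Let $M$ be the module generated by $g_1,\dotsc,g_k\in R$, and define $\tau,\delta,T$ as above.
\begin{enumerate}
\item $\V(M)=\emptyset$ if and only if $1+\sigma\in\delta\B$ for some sum of squares $\sigma$ in $\B$.
\item $f\in R$ vanishes on $\V(M)$ if and only if there are $\ell\geq1$ and sums of squares $\sigma_1,\sigma_2$ in $\B$ with
$$|f|^{4\ell}+\sigma_1\in\tau\B,\qquad|Tf|^{4\ell}+\sigma_2\in\delta\B.$$
\end{enumerate}
\end{cor}

\section{Zeros of octonionic polynomials}\label{sec:oct}

In this section $W=\O$, so $\S=S^6$. The first proof is topological, like the classical proofs of the fundamental theorem of algebra over $\H$ and $\O$.

\begin{proof}[Proof of Theorem \ref{thm:bezout}]
The spaces $\im P_s$ form a complex vector bundle $\mathcal E$ of rank $4$ on $\S$. The map $P_s$ identifies $\O$, with the complex structure $L_s$, with the fibre at $s$. The decomposition $\O=(\R+\R s)\oplus T_s\S$ is stable under $L_s$. So $\mathcal E$ is the sum of a trivial line bundle and the almost complex tangent bundle of $\S$. Its total Chern class is $1+c_3$, where $c_3$ has degree $\chi(S^6)=2$.

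A homogeneous polynomial $f$ of degree $d$ in $n+1$ variables defines a section $(z,s)\mapsto P_sf(z)$ of $\mathcal E(d)$ on $\C P^n\times\S$. By Lemma \ref{lem:proj}, its zeros correspond to nonzero commuting zeros of $f$. Let $\xi$ be the hyperplane class. The Euler class of $\bigoplus_j\mathcal E(d_j)$ is
$$\prod_j\big(d_j^4\xi^4+d_j\xi c_3\big)=\Big(\prod_jd_j^4\Big)\xi^{4k}+b\,\xi^{4k-3}c_3.$$
For $n=4k-3$ the Euler number is $2b\neq0$, so every section has a zero. If there are more variables, set the extra ones to zero.

The sections defined by the polynomials $x_l^dw$, $w\in\O$, span every fibre of $\mathcal E(d)$ over $\R$. By Sard's theorem, almost every tuple gives a section transverse to the zero section. If $n<4k-3$, the base has real dimension less than $8k$, so such a section has no zeros. This proves part 1.

For part 2, homogenize. For almost every tuple, the section on $\C P^{4k-3}\times\S$ is transverse, and by part 1 it has no zero at infinity. So it has finitely many zeros $(z,s)\in\C^{4k-3}\times\S$, and at least $2b$ of them. No such $z$ is real, since then $(z,s)$ would be a zero for all $s$. Each commuting zero therefore comes from exactly two pairs, $(z,s)$ and $(\bar z,-s)$.
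\end{proof}

For the dimension theorem we show that, outside a set of codimension $8$, the zero set consists of whole products of spheres.

\begin{proof}[Proof of Theorem \ref{thm:dimension}]
Let $f$ be nonconstant. For $a\in\O^n$ write $a_j=\alpha_j+\beta_js_j$ with $\beta_j\geq0$, and put $z_j=\alpha_j+\fri\beta_j$. For $0\leq k\leq n$, let $V_k$ be the set of points $a$ such that $f$ vanishes whenever we substitute $z_j$ or $\bar z_j$ for each $x_j$ with $j\leq k$, and $a_j$ for each $x_j$ with $j>k$. These sets are semialgebraic, $V_0=\V(f)$, and $V_n\subseteq V_0$ by Lemma \ref{lem:affine}.

\emph{Step 1: $V_{k-1}\setminus V_k$ has codimension at least $8$.} Fix all the coordinates except $a_k$. Substituting $z_j$ or $\bar z_j$ for $j<k$, and $a_j$ for $j>k$, gives finitely many polynomials in $x_k$ with coefficients in $W_\C$. Let $\Phi\subseteq W[x_k]$ be the set of their real and imaginary parts. If $a\in V_{k-1}\setminus V_k$, then some $\varphi\in\Phi$ has $\varphi(z_k)\neq0$ and $P_{s_k}\varphi(z_k)=0$.

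The vector $\varphi(z_k)$ lies in $\im P_{-s_k}$, so it is orthogonal to its complex conjugate. Thus $z_k$ is a root of the nonzero real polynomial $\sum_l\varphi_l^2$, where the $\varphi_l$ are the coordinates of $\varphi$. Given $\varphi$ and $z_k$, part 1 of Lemma \ref{lem:proj} allows at most one $s_k$. So only finitely many $a_k$ occur, which proves the claim.

\emph{Step 2: the set $V_n$.} The zeros of $f$ with $a_k\in\R$ form a proper algebraic subset of a space of dimension $8n-7$, because $f$ does not vanish on all of $\R^n$. They too have codimension at least $8$. The points of $V_n$ with no real coordinate form a set semialgebraically homeomorphic to $Z\times\S^n$, where
$$Z=\{z\in\C^n\st\beta_j>0\text{ for all }j,\ f(z^\eps)=0\text{ for all }\eps\in\{\pm1\}^n\}.$$
The set $Z$ lies in a complex hypersurface. If it is nonempty, its real codimension in $\C^n$ is between $2$ and $2n$.

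\emph{Step 3: $\V(f)$ has codimension at most $8$.} Let $x_k$ be the first variable that occurs in $f$. For a dense open set of values of the other variables, $f$ is a nonconstant polynomial in $x_k$, and so has a root \cite{Jou}.

It follows that $\operatorname{codim}\V(f)=\min(8,\operatorname{codim}Z)$, where the empty set has infinite codimension. So only the listed values occur. The polynomial $x_1$ gives $8$. For $j=1,2,3$, the polynomials
$$\sum_{l=1}^j(x_l^2+1)e_l\qquad\text{and}\qquad x_{j+1}^2e_1+\sum_{l=1}^j(x_l^2+1)e_l$$
give $2j$ and $2j+1$ respectively. Indeed, for the first, $Z$ is defined by $z_1=\dots=z_j=\fri$. For the second, it is defined by $z_2=\dots=z_j=\fri$, $\alpha_1=\alpha_{j+1}=0$ and $\beta_1^2+\beta_{j+1}^2=1$.
\end{proof}

\section{A counterexample}\label{sec:counter}

Call $W$ \emph{classical} if $m=1$, or if $m=3$ and $L_{e_1}L_{e_2}L_{e_3}=\pm1$. Identify $E\otimes\C$ with $\C^m$, and let $G_0$ consist of the linear polynomials
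$$w+x_1L_{e_1}w+\dots+x_mL_{e_m}w,$$
where $w$ runs over a basis of $W$.

\begin{prop}\label{prop:sphere}
Suppose that $W$ is not classical, and let $z\in\C^m$ and $s\in\S$. Then $z_s\in\V(G_0)$ if and only if $z=\fri s$.
\end{prop}

\begin{proof}
Extend $L$ to $\C^m$ by linearity. By Lemma \ref{lem:proj}, $z_s\in\V(G_0)$ if and only if $P_s(1+L_z)=0$. Write $z=\lambda s+u+\fri v$, where $\lambda\in\C$ and $u,v\in E$ are orthogonal to $s$. The condition becomes
$$(1+\fri\lambda)P_s+(L_u+\fri L_v)P_{-s}=0.$$
Equivalently, $\lambda=\fri$ and $(L_u+\fri L_v)(1+\fri L_s)=0$. This holds if $z=\fri s$.

Suppose that it holds with $(u,v)\neq(0,0)$. Taking real parts gives $L_u=L_vL_s$. Thus $|u|=|v|$, and $L_u$ anticommutes with $L_v$, so $u\perp v$. After rescaling, $u,v,s$ are orthonormal and $L_uL_vL_s=L_u^2=-1$. In particular $m\geq3$. If a unit vector $t$ were orthogonal to all three, $L_t$ would anticommute with $-1$, which is absurd. Hence $m=3$, and $L_{e_1}L_{e_2}L_{e_3}=\pm L_uL_vL_s=\pm1$. So $W$ is classical, a contradiction.
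\end{proof}

Thus $G_0$ forces complex unknowns to be purely imaginary. We may also impose any equation $q(z)=0$ with real coefficients, by adding the polynomial $qw_0$ for a fixed nonzero $w_0\in W$. This works because $P_sw_0\neq0$ for all $s$.

\begin{customthm}{\ref{thm:dichotomy}}
A Clifford module has a Nullstellensatz of Hilbert type if and only if it is classical.
\end{customthm}

\begin{proof}
Let $W$ be classical. If $m=1$, then $W$ is a direct sum of copies of $\C$. If $m=3$, we may change the sign of $e_3$ so that $L_{e_1}L_{e_2}=L_{e_3}$, and then $W$ is a direct sum of copies of $\H$. By Hilbert's theorem or by \cite{AP21}, a system has no commuting zero if and only if the components of its members generate the unit right ideal. This is a countable union of constructible conditions.

Let $W$ be nonclassical, so $m\geq2$. For $c\in\R$, consider the system
$$G_0\cup\{(x_1^2+c)w_0\}.$$
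By Proposition \ref{prop:sphere}, it has a commuting zero if and only if $\langle s,e_1\rangle^2=c$ for some $s\in\S$, that is, if and only if $0\leq c\leq1$. A constructible subset of a line is finite or cofinite, so a countable union of such subsets is countable or cofinite. The set $\R\setminus[0,1]$ is neither.

Finally, $\O$ is not classical since $m=7$, and $\R_m$ is not classical for $m\geq2$ since $e_1e_2e_3\neq\pm1$ in $\R_3$.
\end{proof}

The system $G_0$ provides only a bounded number of real unknowns. For Theorem \ref{thm:complexity} we show that one real unknown suffices, using the standard devices of critical points and separating linear forms. We need two known facts.

\begin{enumerate}
\item[(a)] It is $\exists\R$-complete to decide whether quadratic polynomials with integer coefficients have a common zero in the real unit ball \cite{Sch}.
\item[(b)] Fix a bound on degrees. There is a polynomial $\nu$ with the following property. If a subset of $\R$ is defined by an existential formula of length $\ell$ with integer coefficients, then each of its nonzero boundary points $\theta$ satisfies $\big|\log_2|\theta|\big|<2^{\nu(\ell)}$. This follows from the degree and height bounds for quantifier elimination \cite[Theorem 14.16]{BPR}, and Cauchy's bound on roots.
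\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:complexity}]
The problem lies in $\exists\R$, since the conditions $P_sg(z)=0$ and $|s|=1$ are polynomial equations in $s$ and in the real and imaginary parts of $z$.

For hardness, take an instance of (a). After adding a slack variable, we may assume that the variables are $y_1,\dotsc,y_N$, that one of the polynomials is $\sum y_j^2-1$, and that the question is whether there is a common real zero. Let $p$ be the sum of the squares of the polynomials, and for $\epsilon>0$ put
$$p_\epsilon=p+\epsilon\Big(\sum_jy_j^6-1\Big),\qquad\Theta=\{\epsilon>0\st p_\epsilon(y)\leq0\text{ for some }y\in\R^N\}.$$

\emph{Step 1: reduction to a finite set.} If $p$ has a real zero, then $\Theta=(0,\infty)$. Suppose that it has none. The inequality $p_\epsilon(y)\leq0$ forces $\sum y_j^6\leq1$ and $p(y)\leq\epsilon$, so by compactness $\Theta$ is bounded away from $0$. By (b), we can compute an integer $\nu_1$, bounded by a polynomial in the input length, such that $\epsilon=2^{-2^{\nu_1}}$ lies in $\Theta$ if and only if $p$ has a real zero. Fix this $\epsilon$, and let
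$$X=\{(y_0,y)\in\C^{N+1}\st\nabla p_\epsilon(y)=0,\ y_0^2+p_\epsilon(y)=0\}.$$
The set $X$ is finite, because $\partial p_\epsilon/\partial y_j$ is $6\epsilon y_j^5$ plus terms of lower degree. Since $p_\epsilon$ attains its minimum on $\R^N$, the set $X$ has a real point if and only if $\epsilon\in\Theta$.

\emph{Step 2: reduction to one real unknown.} Let $\Lambda$ be the set of real numbers $\lambda$ such that $\sum_{j=0}^N\lambda^jy_j$ is real at some nonreal point of $X$. Each nonreal point contributes at most $N$ values, so $\Lambda$ is finite. It is defined by an existential formula of polynomial length and bounded degree, in which auxiliary variables compute the powers of $\lambda$, and compute $\epsilon$ by repeated squaring. By (b), $\lambda=2^{2^{\nu_2}}$ is not in $\Lambda$, for a computable and polynomially bounded $\nu_2$. So $X$ has a real point if and only if it has a point at which $u=\sum\lambda^jy_j$ is real.

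\emph{Step 3: the system.} Take $G_0$ in the variables $x_1,\dotsc,x_m$. Using further variables, add the polynomials $qw_0$ that express the equations defining $\epsilon$, $\lambda$ and its powers, $X$ and $u$, and the two equations
$$x_1=ux_2,\qquad x_2x'=1.$$
This system has integer coefficients and is built in polynomial time. By Proposition \ref{prop:sphere}, it has a commuting zero if and only if, at some point of $X$, we have $u=\langle s,e_1\rangle/\langle s,e_2\rangle$ for some $s\in\S$ with $\langle s,e_2\rangle\neq0$. These ratios are exactly the real numbers. So the system has a commuting zero if and only if $p$ has a real zero.
\end{proof}

\begin{rk}
Over $\H$ the same problem is a question about complex equations. Under $\H\otimes\C\cong M_2(\C)$, the condition $P_sg_j(z)=0$ for some $s$ and all $j$ says that a nonzero row vector annihilates all the matrices $g_j(z)$. By Koiran's theorem \cite{Koi}, under the generalized Riemann hypothesis this problem lies in the polynomial hierarchy. No such bound is known for $\exists\R$.
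\end{rk}

Over $\R_m$ we have evaluated polynomials at paravectors. They can also be evaluated on the larger quadratic cone of \cite{GP}, where part 1 of Lemma \ref{lem:proj} is not available, and we do not know the form of the Nullstellensatz there. We also do not know the largest finite number of zeros in part 2 of Theorem \ref{thm:bezout}.

\end{document}
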